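# Non-parametric estimation of the reaction term in semi-linear SPDEs: a short proof via occupation densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaudlitz (2023) established the convergence rate and the asymptotic normality of a kernel estimator for the reaction function of a semi-linear SPDE at small diffusivity. We give a short proof of this theorem that uses neither Malliavin calculus nor the Markov property. The occupation density of the solution is shown to concentrate uniformly, by two bounds on its Fourier transform. High frequencies are damped by the most recent part of the noise, and low frequencies are controlled by the Gaussian Poincaré inequality. Conditioning on all but one Gaussian coordinate bounds the mean density from below. The argument removes the original lower restriction on the bandwidth and also covers a growing observation window.

## 1 Introduction

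This note concerns the estimation of the reaction function $f\colon\mathbb R\to\mathbb R$ at a point $x_0$ from one continuously observed trajectory of

$$
dX_t=\nu A_tX_t\,dt+f(X_t)\,dt+\sigma\,dW_t,\qquad 0\le t\le T, \tag{1.1}
$$

on a bounded domain $\Lambda\subset\mathbb R^d$. The horizon $T$ is fixed. The diffusivity $\nu$ and the noise level $\sigma=\sigma(\nu)$ tend to zero together, in such a way that the variance of $X_t(y)$ stays of order one. Our aim is a simple and self-contained proof of the main theorem of Gaudlitz (2023, Theorem 3.9).

### 1.1 Statistical methodology and contributions

**The random design.** Equation (1.1) is a regression model whose design points are the values $X_t(y)$, with $y$ in an observation window $\Gamma\subset\Lambda$. A kernel estimator with bandwidth $h$ is normalised by weights of the form

$$
\int_0^T\!\!\int_\Gamma g_h(X_t(y))\,dy\,dt,\qquad g_h(x):=g\Big(\frac{x-x_0}{h}\Big). \tag{1.2}
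$$

The difficulty is to show that such a weight has a mean of order $h$ and fluctuations of smaller order. What remains after that is a Taylor expansion and the martingale central limit theorem.

**Statistical results.** For $f$ of Hölder regularity $1\le\beta\le2$, Gaudlitz (2023) obtains the error $\mathcal O(h^\beta)+\mathcal O_{\mathrm P}(\sigma h^{-1/2})$, and a central limit theorem for spatially uncorrelated noise, provided $\sigma=o(h)$. Theorem 3.3 contains all assertions of that result, for the same operators and noise covariances, without the condition $\sigma=o(h)$. Theorem 5.1 does the same for the growing observation window.

### 1.2 Probabilistic challenges and contributions

**Earlier approaches.** Chen, Khoshnevisan, Nualart and Pu (2021) and Gaudlitz and Reiß (2023) control spatial averages of SPDEs by Poincaré inequalities. Applied directly to (1.2), these lose powers of $h$. Gaudlitz (2023) reduces the loss by combining the Clark–Ocone formula with the Markov property, estimates on the Malliavin derivative and density bounds. The density bounds in turn require the formula of Nourdin and Viens (2009), as in Nualart and Quer-Sardanyons (2009).

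Altmeyer and Gaudlitz (2025) add bounds on derivatives of the densities to this method. They obtain sharp sub-Gaussian concentration in terms of $\|g\|_{L^1}$ for the one-dimensional heat equation with white noise and compactly supported $f\in C^3$.

**Concentration of the occupation density.** All weights (1.2) are integrals against a single random measure, the occupation measure $\mu$ of $X$. For some $q>1$ we show that its Fourier transform satisfies

$$
\|\hat\mu(\xi)-\mathrm E\hat\mu(\xi)\|_{L^2(\mathrm P)}\lesssim \min(\sigma|\xi|,\,|\xi|^{-q}). \tag{1.3}
$$

The first bound is the Gaussian Poincaré inequality. The second holds because, over a short time, the Gaussian noise dominates the drift. The integral of the right-hand side of (1.3) tends to zero with $\sigma$. Hence the density of $\mu$ is uniformly close to its mean, which settles all kernels and bandwidths at once.

Several ingredients are classical. The Fourier approach to local times is due to Berman (1969); see Geman and Horowitz (1980) and, for non-linear heat equations, Boufoussi and Nachit (2021). The one-step Gaussian approximation of a characteristic function is the device of Fournier and Printems (2010). Bounding a time integral through conditional expectations is the principle behind stochastic sewing (Lê, 2020), of which we need only a one-scale version. Li and Milesis (2026) also use a short-time Gaussian approximation, to mollify bounded observables in spatial averages of a heat equation without drift. Our contribution is the observation that (1.3) holds uniformly in $\nu$ and replaces the Malliavin analysis.

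**Positivity of the mean density.** For small $t$, the value $X_t(y)$ is a bi-Lipschitz function of one Gaussian coordinate once the rest of the noise is frozen. A change of variables then gives the required lower bound. This is an elementary instance of the stratification method of Davydov, Lifshits and Smorodina (1998).

Beyond basic stochastic calculus and Fourier inversion, we quote only the Gaussian Poincaré inequality and the martingale central limit theorem. Both are stated where they are used.

### 1.3 Outline

Section 2 fixes the model. Section 3 defines the estimator and deduces the main theorem from one proposition on the occupation density, which is proved in Section 4. Section 5 treats the growing window. The appendix contains the standard fixed-point argument for (1.1).

## 2 Setting and Assumptions

Let $\Lambda\subset\mathbb R^d$ be open and bounded, and let $\mathcal H=L^2(\Lambda)$ have inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The initial condition $X_0$ is deterministic and bounded. The observation window $\Gamma\subset\Lambda$ is a Borel set of measure $\gamma:=|\Gamma|>0$.

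The process $W$ is a cylindrical Wiener process with covariance $BB^*$, where $B$ is a bounded operator on $\mathcal H$, and $(\mathcal F_t)$ is its completed filtration. Write $\mathbb H$ for the completion of $\mathcal H$ under $\|\varphi\|_{\mathbb H}:=\|B^*\varphi\|$, and $\mathcal W$ for the associated isonormal process on $L^2([0,T],\mathbb H)$. Throughout, $0<\nu\le\bar\nu$, and the dependence on $\nu$ is mostly suppressed.

**Assumption 2.1 (Well-posedness).**

(a) For some $L_0>0$ we have $|f(0)|\le L_0$ and $|f(x)-f(x')|\le L_0|x-x'|$ for all $x,x'\in\mathbb R$.

(b) The solution operators $S_{t,s}$ of $\partial_tu=\nu A_tu$, with the given boundary conditions, have a Green function $G_{t,s}\ge0$. For a constant $C_0$ independent of $\nu$,

$$
\|S_{t,s}\|\le C_0,\qquad \int_\Lambda G_{t,s}(y,\eta)\,d\eta\le C_0,\qquad 0\le s<t\le T,\ y\in\Lambda .
$$

(c) The adjoints $A_t^*$ have a common domain containing $C_c^\infty(\Lambda)$, on which $\partial_tS_{t,s}^*\varphi=\nu S_{t,s}^*A_t^*\varphi$. This is understood in integrated form, with $t\mapsto A_t^*\varphi$ integrable.

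Part (c) serves only to give a meaning to the observable $dX_t-\nu A_tX_t\,dt$.

**Assumption 2.2 (Noise-scaling).** We have $\sigma=\sigma(\nu)\to0$ as $\nu\to0$. There are $0<\alpha<1$ and $0<\underline C\le\bar C$, independent of $\nu$, such that for $0\le s<t\le T$

$$
\sigma^2\int_s^t\|G_{t,r}(y,\cdot)\|_{\mathbb H}^2\,dr\ 
\begin{cases}\le \bar C(t-s)^\alpha,& y\in\Lambda,\\ \ge \underline C(t-s)^\alpha,& y\in\Gamma.\end{cases} \tag{2.1}
$$

The basic example is the heat equation on an interval with space-time white noise and $\Gamma$ away from the boundary. There $\sigma=\nu^{1/4}$ and $\alpha=1/2$. The next condition is needed only for the second half of the main theorem.

**Assumption 2.3 (Noise covariance function).** The operator $B$ is multiplication by a measurable function $b$ with $0<\inf b\le\sup b<\infty$.

We write $\|\cdot\|_2$ for the norm of $L^2(\mathrm P)$. The symbols $\lesssim$, $\gtrsim$ and $\sim$ denote inequalities up to constants. These constants may depend on $T$, $\|B\|$, $\|X_0\|_\infty$, the constants in the assumptions, and the fixed quantities $x_0,\bar h,K_\pm,q$ introduced below. They never depend on $\nu$, $h$ or $\gamma$, and they depend on $f$ only through $L_0$.

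Define

$$
N_{s,t}(y):=\sigma\int_s^t\!\!\int_\Lambda G_{t,r}(y,\eta)\,\mathcal W(d\eta,dr),\qquad
(\mathcal Vu)_t(y):=\int_0^t\!\!\int_\Lambda G_{t,r}(y,\eta)u_r(\eta)\,d\eta\,dr .
$$

The variable $N_{s,t}(y)$ is centred Gaussian and independent of $\mathcal F_s$. Its variance is the left-hand side of (2.1). The random field solution of (1.1) is defined by

$$
X_t(y)=Y_t(y)+(\mathcal Vf(X))_t(y),\qquad Y_t(y):=S_{t,0}X_0(y)+N_{0,t}(y). \tag{2.2}
$$

We work with progressively measurable versions and set $\mathcal E:=L^2([0,T]\times\Lambda)$.

**Lemma 2.4.** *Grant Assumptions 2.1 and 2.2.*

*(a) Equation (2.2) has a unique solution with bounded second moments, and $\sup_{t,y}\|X_t(y)\|_2\lesssim1$.*

*(b) For each $u\in\mathcal E$ there is a unique $\Phi(u)\in\mathcal E$ with $\Phi(u)=u+\mathcal Vf(\Phi(u))$. We have $X=\Phi(Y)$ almost surely, and*

$$
\|\Phi(u)-\Phi(u')\|_{\mathcal E}\lesssim\|u-u'\|_{\mathcal E},\qquad \|\Phi(u)-\Phi(u')\|_\infty\lesssim\|u-u'\|_\infty .
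$$

*(c) For $\varphi\in\operatorname{dom}(A_0^*)$,*

$$
\langle X_t-X_0,\varphi\rangle-\int_0^t\langle X_s,\nu A_s^*\varphi\rangle\,ds=\int_0^t\langle f(X_s),\varphi\rangle\,ds+\sigma\langle W_t,\varphi\rangle .
$$

*Proof.* See Appendix A. ∎

## 3 Estimator and statistical main results

### 3.1 Definition of the estimator

The estimator and the decomposition of its error are those of Gaudlitz (2023). Fix $x_0\in\mathbb R$ and any $\bar h>0$, and consider bandwidths $0<h\le\bar h$.

**Assumption 3.1 (Kernel).** The functions $K_\pm\colon\mathbb R\to[0,\infty)$ are continuous and not identically zero, with $\operatorname{supp}K_-\subset[-1,0]$ and $\operatorname{supp}K_+\subset[0,1]$.

With $K_{\pm,h}:=(K_\pm)_h$ as in (1.2), introduce the non-negative weights

$$
\mathcal T^{\pm,1}:=\int_0^T\!\!\int_\Gamma K_{\pm,h}(X_t(y))\,dy\,dt,\qquad
\mathcal T^{\pm,2}:=\int_0^T\!\!\int_\Gamma K_{\pm,h}(X_t(y))\,|X_t(y)-x_0|\,dy\,dt,
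$$

and $\mathcal J:=\mathcal T^{-,1}\mathcal T^{+,2}+\mathcal T^{+,1}\mathcal T^{-,2}$.

**Definition 3.2.** On the event $\{\mathcal J>0\}$ let

$$
\hat f_h(x_0):=\sum_\pm\frac{\mathcal T^{\mp,2}}{\mathcal J}\int_0^T\big\langle \mathbf 1_\Gamma K_{\pm,h}(X_t),\,dX_t-\nu A_tX_t\,dt\big\rangle .
$$

The integrals are defined by expanding the integrands in an orthonormal basis of test functions. By Lemma 2.4(c), they equal the integrals against $f(X_t)\,dt+\sigma\,dW_t$. Their martingale parts and quadratic variations are described by

$$
\mathcal M_t^\pm:=\int_0^t\langle\mathbf 1_\Gamma K_{\pm,h}(X_s),dW_s\rangle,\qquad
\mathcal I^\pm:=\langle\mathcal M^\pm\rangle_T=\int_0^T\|\mathbf 1_\Gamma K_{\pm,h}(X_t)\|_{\mathbb H}^2\,dt .
$$

Let $\hat K:=(\mathcal T^{+,2}K_{-,h}+\mathcal T^{-,2}K_{+,h})/\mathcal J$. On $\{\mathcal J>0\}$ we then have

$$
\hat f_h(x_0)-f(x_0)=B_h+\sigma A_h^-Z_h^-+\sigma A_h^+Z_h^+, \tag{3.1}
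$$

where

$$
B_h:=\int_0^T\!\!\int_\Gamma(\hat Kf)(X_t(y))\,dy\,dt-f(x_0),\qquad
A_h^\pm:=\frac{\mathcal T^{\mp,2}(\mathrm E\mathcal I^\pm)^{1/2}}{\mathcal J},\qquad
Z_h^\pm:=\frac{\mathcal M_T^\pm}{(\mathrm E\mathcal I^\pm)^{1/2}} .
$$

On $\{\mathcal J=0\}$ we set $\hat f_h(x_0)=B_h=A_h^\pm=0$. If $\mathrm E\mathcal I^\pm=0$, then $\mathcal M^\pm$ vanishes and we set $Z_h^\pm=0$.

### 3.2 Main results

Let $\Sigma(1,L)$ be the class of $L$-Lipschitz functions. For $1<\beta\le2$, let $\Sigma(\beta,L)$ consist of the differentiable $f$ with $|f'(x)-f'(x')|\le L|x-x'|^{\beta-1}$.

**Theorem 3.3.** *Let $1\le\beta\le2$ and $L>0$, and grant Assumptions 2.1, 2.2 and 3.1. As $\nu\to0$, we have $\mathrm P(\mathcal J>0)\to1$ and*

$$
\hat f_h(x_0)-f(x_0)=\mathcal O(h^\beta)+\mathcal O_{\mathrm P}(\sigma h^{-1/2}).
$$

*The terms in (3.1) satisfy*

*(a) $|B_h|\le Lh^\beta$,*

*(b) $Z_h^\pm=\mathcal O_{\mathrm P}(1)$,*

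*(c) $A_h^\pm=\mathcal O_{\mathrm P}(h^{-1/2})$.*

*If Assumption 2.3 holds as well, then*

*(d) $A_h^\pm=a_h^\pm+o_{\mathrm P}(h^{-1/2})$ with deterministic $a_h^\pm\sim h^{-1/2}$,*

*(e) $Z_h^-$ and $Z_h^+$ are uncorrelated,*

*(f) $(Z_h^-,Z_h^+)\xrightarrow{d}N(0,\operatorname{Id}_{2\times2})$.*

*All statements are uniform in $0<h\le\bar h$ and in the functions $f\in\Sigma(\beta,L)$ that satisfy Assumption 2.1(a) with a given $L_0$.*

**Remark 3.4 (On the uniformity).** The bounds on $X_0$, $h$, $|f(0)|$ and the Lipschitz constant of $f$ are implicit in Gaudlitz (2023); see Corollary 4.3, Proposition 4.10 and Lemma C.3 there. Uniformity fails without a bound on the size of $f$. Indeed, for the Neumann heat equation on $(0,1)$ with white noise, $X_0=0$ and $f\equiv M$, we have $X_t(y)=Mt+Y_t(y)$, where $Y$ is continuous and $Y_0=0$. If $x_0=-1$ and $h\le1/2$, then $\mathrm P(\mathcal J=0)\to1$ as $M\to\infty$, for every fixed $\nu$.

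The proof needs one fact about the design. Let $w\equiv1$ or, under Assumption 2.3, $w=b^2$. Define the weighted *occupation measure* $\mu$ by

$$
\int_{\mathbb R} g\,d\mu:=\frac1\gamma\int_0^T\!\!\int_\Gamma w(y)\,g(X_t(y))\,dy\,dt . \tag{3.2}
$$

Put $\Xi:=[x_0-\bar h,x_0+\bar h]$ and $\varepsilon:=\sigma\gamma^{-1/2}$. Proposition 4.2 (below) shows that $\mu$ has a density $\ell$ such that, for some $\kappa>0$,

$$
\mathrm E\ell(x)\sim1\quad\text{for }x\in\Xi,\qquad \mathrm E\|\ell-\mathrm E\ell\|_\infty\lesssim\varepsilon^\kappa . \tag{3.3}
$$

Although $\gamma$ is fixed here, we keep track of it for use in Section 5.

*Proof of Theorem 3.3.* We let $h$ and $f$ vary arbitrarily with $\nu$, which gives the uniformity.

**Step 1** (The weights). For continuous $g\ge0$, $g\not\equiv0$, supported in $[-1,1]$, we have

$$
\mathcal G:=\int_0^T\!\!\int_\Gamma w(y)g_h(X_t(y))\,dy\,dt=\gamma h\int_{-1}^1g(u)\,\ell(x_0+hu)\,du .
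$$

Hence (3.3) gives

$$
\mathrm E\mathcal G\sim\gamma h\|g\|_{L^1},\qquad \mathrm E\Big|\frac{\mathcal G}{\mathrm E\mathcal G}-1\Big|\lesssim\varepsilon^\kappa\to0 . \tag{3.4}
$$

Take $w\equiv1$ and $g(u)=K_\pm(u)$ or $g(u)=|u|K_\pm(u)$. For $j=1,2$ this yields

$$
\mathrm E\mathcal T^{\pm,j}\sim\gamma h^j,\qquad \mathcal T^{\pm,j}=(1+o_{\mathrm P}(1))\,\mathrm E\mathcal T^{\pm,j}.
$$

Therefore $\mathcal J=(1+o_{\mathrm P}(1))\bar{\mathcal J}$, where

$$
\bar{\mathcal J}:=\mathrm E\mathcal T^{-,1}\,\mathrm E\mathcal T^{+,2}+\mathrm E\mathcal T^{+,1}\,\mathrm E\mathcal T^{-,2}\sim\gamma^2h^3 .
$$

In particular, $\mathrm P(\mathcal J>0)\to1$.

**Step 2** (The approximation error, proving (a)). On $\{\mathcal J>0\}$ the kernel $\hat K$ is non-negative and supported in $[x_0-h,x_0+h]$. By construction,

$$
\int_0^T\!\!\int_\Gamma\hat K(X_t(y))\,dy\,dt=1,\qquad\int_0^T\!\!\int_\Gamma\hat K(X_t(y))(X_t(y)-x_0)\,dy\,dt=0 .
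$$

Thus, for any $c\in\mathbb R$, $B_h$ is an average of $f(x)-f(x_0)-c(x-x_0)$ over $|x-x_0|\le h$. Choose $c=0$ if $\beta=1$ and $c=f'(x_0)$ otherwise. This gives $|B_h|\le Lh^\beta$.

**Step 3** (The stochastic error, proving (b)–(d)). Itô's isometry gives $\mathrm E(Z_h^\pm)^2\le1$, hence (b). By Step 1,

$$
A_h^\pm=(1+o_{\mathrm P}(1))\,a_h^\pm,\qquad a_h^\pm:=\frac{\mathrm E\mathcal T^{\mp,2}\,(\mathrm E\mathcal I^\pm)^{1/2}}{\bar{\mathcal J}}\sim\frac{(\mathrm E\mathcal I^\pm)^{1/2}}{\gamma h}.
$$

Since $\|\cdot\|_{\mathbb H}\le\|B\|\|\cdot\|$, (3.4) with $w\equiv1$ and $g=K_\pm^2$ shows $\mathrm E\mathcal I^\pm\lesssim\gamma h$. So $a_h^\pm\lesssim(\gamma h)^{-1/2}$. This proves (c) and, by (3.1), the error bound.

Under Assumption 2.3, $\mathcal I^\pm$ is exactly $\mathcal G$ with $w=b^2$ and $g=K_\pm^2$. Hence

$$
\mathrm E\mathcal I^\pm\sim\gamma h,\qquad\mathcal I^\pm/\mathrm E\mathcal I^\pm\xrightarrow{\mathrm P}1 . \tag{3.5}
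$$

Then $a_h^\pm\sim(\gamma h)^{-1/2}$, which is (d).

**Step 4** (Asymptotic normality, proving (e) and (f)). Under Assumption 2.3, the identity $K_-K_+\equiv0$ implies $\langle\mathcal M^-,\mathcal M^+\rangle\equiv0$. This gives (e).

We use the martingale central limit theorem (Liptser and Shiryayev, 1989, Theorem 5.5.4): if continuous square-integrable martingales $M^n$ start at zero and $\langle M^n\rangle_T$ converges in probability to a constant $v$, then $M^n_T\xrightarrow{d}N(0,v)$.

For $\theta_\pm\in\mathbb R$, the martingale $\sum_\pm\theta_\pm\mathcal M^\pm/(\mathrm E\mathcal I^\pm)^{1/2}$ has terminal quadratic variation $\sum_\pm\theta_\pm^2\,\mathcal I^\pm/\mathrm E\mathcal I^\pm$. By (3.5) this converges in probability to $\theta_-^2+\theta_+^2$. The Cramér–Wold device yields (f). ∎

**Corollary 3.5.** *Under Assumptions 2.1, 2.2 and 3.1, for $f\in\Sigma(\beta,L)$ with $1\le\beta\le2$, the choice $h\sim\sigma^{2/(1+2\beta)}$ gives*

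$$
\hat f_h(x_0)-f(x_0)=\mathcal O_{\mathrm P}\big(\sigma^{2\beta/(1+2\beta)}\big).
$$

*Proof.* This choice balances the two error terms in Theorem 3.3. ∎

## 4 Controlling the occupation density

This section proves (3.3). Assumptions 2.1 and 2.2 are granted throughout. After dividing $w$ by its supremum, we may assume $1\lesssim w\le1$.

### 4.1 The marginal laws

Since $\mu$ integrates over time, a lower bound on one time interval is enough.

**Lemma 4.1.** *There is a constant $0<t_0\le T$ such that, for all measurable $g\ge0$ supported in $\Xi$,*

$$
\mathrm E\,g(X_t(y))\gtrsim\|g\|_{L^1},\qquad t_0/2\le t\le t_0,\quad y\in\Gamma .
$$

*Proof.* See Subsection 4.3. ∎

### 4.2 Concentration of the occupation density

Since $\alpha<1$, we can fix $q$ with $1<q<1/\alpha$. Set $\kappa:=(q-1)/(q+1)$.

**Proposition 4.2.** *The measure $\mu$ from (3.2) almost surely has a continuous density $\ell$, and (3.3) holds.*

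The proof rests on two bounds for $\hat\mu(\xi):=\int e^{i\xi x}\mu(dx)$. Both are proved in Subsection 4.3.

**Lemma 4.3 (High frequencies).** *For all $\xi\in\mathbb R$ we have $\|\hat\mu(\xi)\|_2\lesssim\min(1,|\xi|^{-q})$.*

**Lemma 4.4 (Low frequencies).** *For all $\xi\in\mathbb R$ we have $\|\hat\mu(\xi)-\mathrm E\hat\mu(\xi)\|_2\lesssim\varepsilon|\xi|$.*

*Proof of Proposition 4.2.* By Lemma 4.3 and $q>1$, we have $\mathrm E\int|\hat\mu(\xi)|\,d\xi\lesssim1$. Fourier inversion shows that $\mu$ almost surely has the continuous density

$$
\ell(x)=\frac1{2\pi}\int_{\mathbb R}e^{-i\xi x}\hat\mu(\xi)\,d\xi ,
$$

and that $\mathrm E\ell$ is continuous with $\mathrm E\ell\lesssim1$.

Integrating Lemma 4.1 over $[t_0/2,t_0]\times\Gamma$ gives $\int g(x)\,\mathrm E\ell(x)\,dx\gtrsim\|g\|_{L^1}$ for all $g\ge0$ supported in $\Xi$. Hence $\mathrm E\ell\gtrsim1$ on $\Xi$.

Finally, Lemmas 4.3 and 4.4 give

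$$
\mathrm E\|\ell-\mathrm E\ell\|_\infty\le\int_{\mathbb R}\|\hat\mu(\xi)-\mathrm E\hat\mu(\xi)\|_2\,d\xi\lesssim\int_{\mathbb R}\min(\varepsilon|\xi|,|\xi|^{-q})\,d\xi\lesssim\varepsilon^\kappa ,
$$

where the last integral is split at $|\xi|=\varepsilon^{-1/(q+1)}$. ∎

**Remark 4.5 (On the comparison with earlier bounds).** Proposition 4.2 uses the integration in time. It does not reprove the fixed-time variance bound or the Gaussian density estimates of Gaudlitz (2023), which Theorem 3.3 turns out not to need. That variance bound gives relative fluctuations of order $\sigma/h$ in (3.4), which explains the condition $\sigma=o(h)$. In their more special model, Altmeyer and Gaudlitz (2025) obtain the better order $\varepsilon$ for each fixed test function. For Theorem 3.3 any $\kappa>0$ suffices.

### 4.3 Proofs of Lemmas 4.1, 4.3 and 4.4

*Proof of Lemma 4.1.* Fix $y\in\Gamma$ and $0<t\le T$.

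**Step 1** (Isolating one Gaussian coordinate). Let $\zeta:=N_{0,t}(y)$. By (2.1), its variance $v$ satisfies $v\sim t^\alpha$. Define

$$
k_s(\eta):=\operatorname{Cov}(Y_s(\eta),\zeta)/v,\qquad Y^\circ:=Y-\zeta k .
$$

The field $Y^\circ$ and the variable $\zeta$ are jointly Gaussian and uncorrelated, hence independent. The Cauchy–Schwarz inequality and (2.1) give $\|k\|_\infty\lesssim t^{-\alpha/2}$. Consider the random function

$$
\psi(z):=S_{t,0}X_0(y)+z+\big(\mathcal Vf(\Phi(Y^\circ+zk))\big)_t(y),\qquad z\in\mathbb R .
$$

It depends only on $Y^\circ$, and $\psi(\zeta)=X_t(y)$ almost surely by (2.2).

The last term of $\psi$ is an integral against the measure $G_{t,r}(y,\eta)\,d\eta\,dr$, which has mass at most $C_0t$. The integral exists for $z=\zeta$. By the $L^\infty$-bound in Lemma 2.4(b), it therefore exists for all $z$ and is Lipschitz in $z$ with constant $\lesssim t\|k\|_\infty\lesssim t^{1-\alpha/2}$. Choose $t_0$ so that this constant is at most $1/2$ for $t\le t_0$. Then $\psi$ is an increasing bijection of $\mathbb R$ whose difference quotients lie in $[1/2,3/2]$.

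**Step 2** (Change of variables). By Lemma 2.4(a),

$$
\mathrm E|\psi(0)|\le\mathrm E|X_t(y)|+\tfrac32\mathrm E|\zeta|\le C
$$

for a constant $C$. So the event $\{|\psi(0)|\le2C\}$ has probability at least $1/2$. On this event $\psi^{-1}(\Xi)\subset[-z_0,z_0]$, where $z_0:=2(|x_0|+\bar h+2C)$.

Let $n_v$ be the $N(0,v)$-density. Independence and the substitution $x=\psi(z)$ give

$$
\mathrm E\,g(X_t(y))=\mathrm E\int_{\mathbb R}g(\psi(z))\,n_v(z)\,dz\ge\frac12\cdot n_v(z_0)\cdot\frac23\,\|g\|_{L^1}.
$$

For $t_0/2\le t\le t_0$ we have $v\sim1$, and thus $n_v(z_0)\gtrsim1$. ∎

*Proof of Lemma 4.3.* Since $|\hat\mu|\le T$, we may assume $|\xi|\ge1$. Put $\delta:=|\xi|^{-2q}$, so that the claim is $\|\hat\mu(\xi)\|_2\lesssim\sqrt\delta$.

**Step 1** (One Gaussian step). Let $y\in\Gamma$ and $\delta\le t\le T$. Splitting both integrals in (2.2) at time $t-\delta$ gives

$$
X_t(y)=U+N_{t-\delta,t}(y)+R,\qquad R:=\int_{t-\delta}^t\int_\Lambda G_{t,r}(y,\eta)f(X_r(\eta))\,d\eta\,dr ,
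$$

where $U$ is $\mathcal F_{t-\delta}$-measurable. Minkowski's inequality, Assumption 2.1 and Lemma 2.4(a) yield $\|R\|_2\lesssim\delta$.

Omitting $R$ changes $e^{i\xi X_t(y)}$ by at most $|\xi R|$. The Gaussian term is independent of $\mathcal F_{t-\delta}$ and has variance at least $\underline C\delta^\alpha$. Consequently,

$$
\big\|\mathrm E[e^{i\xi X_t(y)}\mid\mathcal F_{t-\delta}]\big\|_2\le e^{-\underline C\xi^2\delta^\alpha/2}+|\xi|\,\|R\|_2\lesssim e^{-\underline C|\xi|^{2(1-q\alpha)}/2}+|\xi|^{1-2q}\lesssim\sqrt\delta . \tag{4.1}
$$

The last step uses $q\alpha<1$ and $q>1$.

**Step 2** (Integration in time). Set

$$
V_t:=\frac1\gamma\int_\Gamma w(y)e^{i\xi X_t(y)}\,dy,\qquad H_t:=\int_0^tV_s\,ds,\qquad m:=\sup_{0\le t\le T}\|H_t\|_2\le T,
$$

with $H_t:=0$ for $t<0$. Then $\hat\mu(\xi)=H_T$. Moreover $|V_s|\le1$, so $|H_s-H_{s-\delta}|\le\delta$.

The variable $H_{s-\delta}$ vanishes for $s\le\delta$ and is $\mathcal F_{s-\delta}$-measurable otherwise. Hence (4.1) and the Cauchy–Schwarz inequality give $|\mathrm E[V_s\overline{H_{s-\delta}}]|\lesssim\sqrt\delta\,m$. It follows that

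$$
\mathrm E|H_t|^2=2\operatorname{Re}\int_0^t\mathrm E\big[V_s\overline{H_s}\big]\,ds\lesssim\delta+\sqrt\delta\,m,\qquad 0\le t\le T .
$$

Thus $m^2\lesssim\delta+\sqrt\delta\,m$, which forces $m\lesssim\sqrt\delta$. ∎

*Proof of Lemma 4.4.* We use the Gaussian Poincaré inequality (Bogachev, 1998, Section 5.5) in the following form. Let $Y$ be a Gaussian element of a separable Hilbert space $\mathcal E$ with $\operatorname{Var}\langle Y,\varphi\rangle_{\mathcal E}\le\tau^2\|\varphi\|_{\mathcal E}^2$ for all $\varphi\in\mathcal E$. Then $\operatorname{Var}\Psi(Y)\le\tau^2\operatorname{Lip}(\Psi)^2$ for every Lipschitz function $\Psi\colon\mathcal E\to\mathbb R$.

By (2.1), the field $Y$ from (2.2) lies in $\mathcal E$ almost surely. The stochastic Fubini theorem gives

$$
\langle Y-\mathrm EY,\varphi\rangle_{\mathcal E}=\sigma\int_0^T\Big\langle\int_s^TS_{t,s}^*\varphi_t\,dt,\ dW_s\Big\rangle . \tag{4.2}
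$$

This variable is Gaussian with variance at most $\sigma^2\|B\|^2C_0^2T^2\|\varphi\|_{\mathcal E}^2$. So we may take $\tau\lesssim\sigma$.

By Lemma 2.4(b), $\hat\mu(\xi)=\Psi(Y)$ for

$$
\Psi(u):=\frac1\gamma\int_0^T\!\!\int_\Gamma w(y)\,e^{i\xi\Phi(u)_t(y)}\,dy\,dt .
$$

The Cauchy–Schwarz inequality and the same lemma give

$$
|\Psi(u)-\Psi(u')|\le|\xi|\sqrt{T/\gamma}\;\|\Phi(u)-\Phi(u')\|_{\mathcal E}\lesssim|\xi|\gamma^{-1/2}\|u-u'\|_{\mathcal E}. \tag{4.3}
$$

Applying the Poincaré inequality to the real and imaginary parts of $\Psi$ proves the claim. ∎

## 5 Extension: Growing observation window

Let now $\Lambda=\mathbb R$, $A_t=\Delta$, $B=\operatorname{Id}$, $\nu=\sigma=1$ and $X_0=0$. The window $\Gamma$ is a bounded interval whose length $\gamma$ tends to infinity. The next result is Theorem 5.1 of Gaudlitz (2023) without its condition $\sqrt\gamma\,h\to\infty$.

**Theorem 5.1.** *Let $1\le\beta\le2$ and $L>0$, and grant Assumptions 2.1(a) and 3.1. As $\gamma\to\infty$, with the same uniformity as in Theorem 3.3,*

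$$
\hat f_h(x_0)-f(x_0)=\mathcal O(h^\beta)+\mathcal O_{\mathrm P}\big((\gamma h)^{-1/2}\big).
$$

*Assertions (a), (b), (e) and (f) of Theorem 3.3 hold, and $A_h^\pm=(1+o_{\mathrm P}(1))a_h^\pm$ with deterministic $a_h^\pm\sim(\gamma h)^{-1/2}$.*

*Proof.* The Green function is $G_{t,s}(y,\eta)=n_{2(t-s)}(y-\eta)$. The left-hand side of (2.1) equals $\sqrt{(t-s)/(2\pi)}$, so (2.1) holds with $\alpha=1/2$.

Boundedness of $\Lambda$ was used only to place $X$, $Y$ and bounded functions in $\mathcal E$. They all belong to

$$
\mathcal E:=L^2\big([0,T]\times\mathbb R,\ \rho(y)\,dy\,dt\big),\qquad\rho(y):=e^{-\operatorname{dist}(y,\Gamma)},
$$

because $\rho$ is integrable. We check the three places where the norm of $\mathcal E$ enters.

First, $\rho(y+z)\le e^{|z|}\rho(y)$. Hence the norm of $S_{t,s}$ on $L^2(\rho)$ is at most $\int n_{2(t-s)}(z)e^{|z|/2}dz\le2e^{T/4}$. The proof of Lemma 2.4 therefore applies with $C_0=2e^{T/4}$, taking $\varphi\in C_c^\infty(\mathbb R)$ in part (c).

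Second, (4.2) holds with $\rho\varphi_t$ in place of $\varphi_t$ on the right. Since $\rho\le1$, the variance bound is unchanged.

Third, (4.3) holds because $\rho=1$ on $\Gamma$.

Thus Proposition 4.2 holds with constants independent of $\Gamma$ and with $\varepsilon=\gamma^{-1/2}\to0$. The proof of Theorem 3.3 now applies without change. ∎

## A Well-posedness results

*Proof of Lemma 2.4.* Let $\lambda:=2C_0L_0$. Write $\|u\|_\lambda$ for any of the following three norms of $(t,y)\mapsto e^{-\lambda t}u_t(y)$: the norm of $\mathcal E$, the essential supremum, or, for random fields, $\sup_{t,y}\|\cdot\|_2$.

In each case, Minkowski's inequality and Assumption 2.1(b) bound the action of $\mathcal V$ by a convolution in time with $C_0e^{-\lambda t}\mathbf 1_{t\ge0}$. Young's inequality gives $\|\mathcal Vu\|_\lambda\le(C_0/\lambda)\|u\|_\lambda$, and therefore

$$
\|\mathcal Vf(u)-\mathcal Vf(u')\|_\lambda\le\tfrac12\|u-u'\|_\lambda . \tag{A.1}
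$$

(a) Use the third norm on progressively measurable fields. By (A.1), the map $u\mapsto Y+\mathcal Vf(u)$ is a contraction. Its fixed point $X$ satisfies

$$
\|X\|_\lambda\le2\|Y+\mathcal Vf(0)\|_\lambda\le2\big(C_0\|X_0\|_\infty+(\bar CT^\alpha)^{1/2}+C_0L_0T\big).
$$

(b) Since constants belong to $\mathcal E$, composition with $f$ maps $\mathcal E$ into itself. By (A.1) in the first norm, $\Phi(u)$ exists, is unique, and is the limit of the Picard iterates started at zero.

In each of the first two norms, the distance $d_n$ between the $n$-th iterates for $u$ and $u'$ satisfies $d_{n+1}\le\|u-u'\|_\lambda+d_n/2$. So $d_n\le2\|u-u'\|_\lambda$. Passing to the limit along an almost everywhere convergent subsequence gives both Lipschitz bounds, with constant $2e^{\lambda T}$.

By (a), (2.1) and Fubini's theorem, almost surely $X,Y\in\mathcal E$ and (2.2) holds almost everywhere. Hence $X=\Phi(Y)$.

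(c) Testing (2.2) with $\varphi\in\mathcal H$ gives

$$
\langle X_t,\varphi\rangle=\langle X_0,S_{t,0}^*\varphi\rangle+\int_0^t\big\langle S_{t,s}^*\varphi,\ f(X_s)\,ds+\sigma\,dW_s\big\rangle . \tag{A.2}
$$

For $\varphi\in\operatorname{dom}(A_0^*)$, insert $S_{t,s}^*\varphi=\varphi+\int_s^tS_{r,s}^*\nu A_r^*\varphi\,dr$ and interchange the integrals by the ordinary and stochastic Fubini theorems. By (A.2) at time $r$, the integrand of the resulting $dr$-integral is $\langle X_r,\nu A_r^*\varphi\rangle$. This is the claim. ∎
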